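\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Scattering for stochastic nonlinear Schr\"odinger equations
with non-conservative noise that does not decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small{\bf Abstract.}
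We study nonlinear Schr\"odinger equations, up to the mass-critical power, driven by a non-conservative multiplicative noise that decays neither in time nor in space. The noise may have any strength and need not be stationary, and the equation may contain an arbitrary smooth bounded potential. In every dimension, and for every $L^2$ datum, we prove that the solution almost surely blows up or disperses. Blow-up, in finite or infinite time, can occur only in the focusing critical case, and solitons never occur. In dimensions one and two, for all powers from the cubic to the mass-critical one, every dispersing solution has finite global Strichartz norm and scatters to the linear stochastic flow. This gives large-data scattering for both defocusing mass-critical equations and for the focusing cubic equation on the line. For weak stationary noise, a positive amount of mass survives. The role of the Morawetz inequality is played by the quadratic variation of the mass martingale.
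\end{quote}

\section{Introduction}

We are concerned with the behavior at large times of solutions to
\begin{equation}\label{eq}
\begin{split}
 i\,dX&=-\Delta X\,dt+VX\,dt-\lambda F(X)\,dt-i\mu X\,dt+iX\,dW,\\
 X(0)&=X_0\in L^2(\R^d).
\end{split}
\end{equation}
Here $F(X)=|X|^{\alpha-1}X$ with $1<\alpha\le1+\frac4d$, and $V=V(t,x)$ is a real potential. The equation is defocusing for $\lambda=-1$, focusing for $\lambda=1$ and linear for $\lambda=0$. The noise is taken in the It\^o sense, with
\[
 W(t,x)=\int_0^t\!\!\int_{\R^d}\phi(s,x,z)\cdot\beta(ds,dz),
 \qquad \mu(t,x)=\frac12\int_{\R^d}|\phi(t,x,z)|^2dz .
\]
The kernel $\phi$ is deterministic with values in $\mathbb C^N$. The process $\beta$ is a cylindrical Wiener process on $L^2(\R^d;\R^N)$ with respect to a normal filtration $(\F_t)$. If $V=0$, complex conjugation and expansion of $\beta$ in a basis turn \eqref{eq} into the equation of Zhang \cite{Z}, with infinitely many Brownian motions.

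The noise is \emph{conservative} if $\Re\phi=0$. Otherwise the mass $\|X(t)\|_2^2$ fluctuates and is a local martingale. This \emph{non-conservative} case describes waves in a medium with random gain and loss. Its linear version governs a quantum particle whose position is continuously observed \cite{BG,GPR}. In both settings the natural noise acts at all times and throughout space.

Global well-posedness for subcritical powers goes back to de Bouard and Debussche \cite{BD} and Barbu, R\"ockner and Zhang \cite{BRZ14}; see also \cite{BM,H}. The defocusing critical equations were solved by Zhang \cite{Z} and, in the one-dimensional mass-critical case, by Fan and Xu \cite{FX}. These works build on the deterministic theory, which in the mass-critical case is due to Dodson \cite{D1,D2,D3}.

Much less is known about scattering. Herr, R\"ockner and Zhang \cite{HRZ} and Zhang \cite{Z} proved it when the noise has finite quadratic variation on $\R_+$; see \cite{LXYZ} for a recent analogue with jumps. For spatially localized conservative noise in $\R^3$, Fan and Zhao \cite{FZ} allowed any power decay in time. Fan, Xu and Zhao \cite{FXZ} removed the decay in time when the noise is small. In the non-conservative case, the works \cite{BRZ17,HRZ,SZZ,DHM} use a noise with spatially constant real part, which makes the mass decay exponentially. For focusing equations, multi-solitons exist when the noise fades in time \cite{RSZ}.

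In this paper we treat noise that does not fade in time or in space. We assume that it has short-range correlations and a uniformly non-degenerate real part. We assume no smallness, no largeness and no stationarity, and $V$ may be trapping, periodic or a realization of a disordered potential. We prove the following.
\begin{itemize}
\item In all dimensions, every solution almost surely blows up or disperses. Solutions disperse unless the equation is focusing and mass-critical.
\item If $d\le2$ and $3\le\alpha\le1+\frac4d$, dispersing solutions have finite global Strichartz norm and scatter.
\item For weak stationary noise the mass has a positive limit, so the scattering is not a consequence of damping.
\end{itemize}
Without noise the first two statements are false, because of solitons and bound states of $V$. The cubic equation on the line fails to scatter even in the defocusing case. Our results hold for arbitrarily weak noise. To our knowledge, they are the first in the literature to describe the long-time behavior of large solutions when the real part of the noise depends on $x$ and persists in time.

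\medskip\noindent{\bf Notation.}
Throughout, $p=\alpha+1$ and $q=p/2$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $\la f,g\ra=\int f\bar g$ and $\la x\ra=(1+|x|^2)^{1/2}$. For a time interval $I$ we abbreviate $L^r(I\times\R^d)$ to $L^r(I)$, and $I_n=[n,n+1]$. The \emph{local mass} of $u\in L^2$ is
\[
 m_u(x)=\int_{|y-x|\le1}|u(y)|^2dy .
\]
We write $\phi_z=\phi(t,\cdot,z)$ when the time is clear. Operators act on $\phi_zu$ componentwise. We put $P=\mu+iV$ and let $S(t,s)$ be the propagator of $\partial_tv=i\Delta v-Pv$. For a predictable $L^2$-valued process $G$, let
\[
 \I G(t)=\int_0^tS(t,s)\big(G(s)\,dW(s)\big).
\]
Constants $C,c>0$ may depend on $d$, $\alpha$ and the bounds in (H0), (H1) below.

\section{Formulations of main results}

\begin{definition}
A solution of \eqref{eq} on $[0,\tau)$, where $\tau$ is a stopping time, is an adapted process with paths in $C([0,t];L^2)\cap L^p([0,t])$ for all $t<\tau$, such that
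\[
 X(t)=S(t,0)X_0+i\lambda\int_0^tS(t,s)F(X(s))\,ds+\I X(t),\qquad t<\tau .
\]
\end{definition}

We make two assumptions.
\begin{itemize}
\item[(H0)] $V$ and $\phi$ are measurable and smooth in $x$. For all multi-indices $\gamma$ and all $n$,
\[
 |\partial_x^\gamma V(t,x)|\le C_\gamma,\qquad |\partial_x^\gamma\phi(t,x,z)|\le C_{\gamma,n}\la x-z\ra^{-n}.
\]
\item[(H1)] There is $c_0>0$ such that, for all $t\ge0$ and $u\in L^2$,
\[
 \mathcal Q_t(u):=\int\Big|\int\Re\phi(t,x,z)\,|u(x)|^2dx\Big|^2dz\ \ge\ c_0\|m_u\|_2^2 .
\]
\end{itemize}
Letting $|u|^2$ tend to a Dirac mass in (H1) shows that $\mu\ge\kappa$ for some constant $\kappa>0$.

\begin{remark}
Under (H0), each of the following conditions implies (H1).

(a) The covariance $\int\Re\phi(t,x,z)\cdot\Re\phi(t,y,z)\,dz$ is nonnegative, and is bounded below by a positive constant for $x=y$. Indeed, it is then bounded below in a uniform neighborhood of the diagonal. An example is $dW=\sum_{j\in\mathbb Z^d}\phi_j(t,x)\,d\beta_j(t)$, where $\phi_j$ is localized near $j$, $\Re\phi_j\ge0$ and $\sum_j\Re\phi_j\ge c$. It is obtained by taking $\phi$ constant in $z$ on unit cubes.

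(b) The noise is stationary, $\phi=\varphi(x-z)$, and $\int\Re\varphi\ne0$. Indeed, Plancherel's theorem gives $\mathcal Q_t(u)\ge c\|\psi*|u|^2\|_2^2$ for any fixed Schwartz function $\psi\ge0$ with small Fourier support. We may choose $\psi\ge1$ on the unit ball.

Assumption (H1) places no restriction on the imaginary part of $\phi$.
\end{remark}

The local theory is standard. We include a proof in the Appendix, since the usual hypotheses on the noise do not cover (H0).

\begin{theorem}[Local well-posedness]\label{T0}
Assume {\rm(H0)} and {\rm(H1)}. For each $X_0\in L^2$ there is a unique maximal solution, defined on $[0,\tau^*)$. Almost surely on $\{\tau^*<\infty\}$ we have $\|X\|_{L^p([0,\tau^*))}=\infty$.
\end{theorem}

Let $M_t=\|X(t)\|_2^2$. We call
\[
 \mathcal D=\Big\{\tau^*=\infty,\ \lim_{n\to\infty}\|X\|_{L^p(I_n)}=0\Big\}
\]
the event of \emph{dispersion}. Let $Q$ be the ground state of $\Delta Q-Q+Q^{1+4/d}=0$.

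\begin{theorem}[Blow-up or dispersion]\label{T1}
Let $d\ge1$, $1<\alpha\le1+\frac4d$ and $X_0\in L^2$. Assume {\rm(H0)} and {\rm(H1)}. Almost surely $M_*=\lim_{t\uparrow\tau^*}M_t$ exists, and
\begin{equation}\label{nosol}
 \int_0^{\tau^*}\sup_x\,m_{X(t)}(x)^2\,dt<\infty .
\end{equation}

{\rm(i)} If $\lambda\le0$ or $\alpha<1+\frac4d$, then $\PP(\mathcal D)=1$. In particular the solution is global.

{\rm(ii)} If $\lambda=1$ and $\alpha=1+\frac4d$, then almost surely exactly one of the following holds.
\begin{itemize}
\item[\rm(a)] $\tau^*<\infty$.
\item[\rm(b)] $\tau^*=\infty$, $M_*\ge\|Q\|_2^2$, and $\|X\|_{L^p([n,n+L])}\to\infty$ as $n\to\infty$, for some random integer $L$.
\item[\rm(c)] The solution disperses.
\end{itemize}
\end{theorem}

By \eqref{nosol}, a fixed amount of mass can lie in a unit ball, however the ball moves, only during a set of times of finite measure. This excludes solitons, multi-solitons and breathers in all cases, including (b).

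Let $U(\cdot,T)u$ be the solution of the linear equation ($\lambda=0$) that equals $u$ at time $T$. Our main result is the following.

\begin{theorem}[Scattering]\label{T2}
Let $d=1$ and $3\le\alpha\le5$, or $d=2$ and $\alpha=3$. Assume {\rm(H0)} and {\rm(H1)}.

{\rm(i)} For all $T\ge0$, $A>0$ and $\F_T$-measurable $u$,
\begin{equation}\label{linStr}
 \PP\big(\|U(\cdot,T)u\|_{L^p([T,\infty))}>A\big)\le CA^{-2}\,\E\|u\|_2^2 .
\end{equation}

{\rm(ii)} For each $X_0\in L^2$ we have $X\in L^p(\R_+\times\R^d)$ almost surely on $\mathcal D$. Moreover, for every $\ve>0$,
\begin{equation}\label{scat}
 \lim_{T\to\infty}\PP\Big(\mathcal D\cap\Big\{\sup_{t\ge T}\|X(t)-U(t,T)X(T)\|_2>\ve\Big\}\Big)=0 .
\end{equation}
\end{theorem}

Thus every solution scatters for the defocusing quintic equation on $\R$, for the defocusing cubic equation on $\R^2$, and for both signs when $d=1$ and $3\le\alpha<5$. For the focusing mass-critical equations on $\R$ and $\R^2$, almost surely every solution blows up, in finite or infinite time, or scatters. No symmetry and no bound on the mass is needed.

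\begin{remark}
For a unitary linear flow, \eqref{scat} is the Cauchy criterion for the convergence of $U(t,0)^{-1}X(t)$. Here the flow is not unitary, so we state scattering without inverting it.
\end{remark}

If the mass tended to zero, \eqref{scat} would say little. The last theorem shows that this need not happen.

\begin{theorem}[Survival of mass]\label{T3}
Let $d$ and $\alpha$ be as in Theorem \ref{T2}. Let $V=0$ and $\phi=g\,\varphi(x-z)$, where $\varphi$ is smooth, supported in the unit ball, and $\int\Re\varphi\neq0$. If $g>0$ is small enough, depending only on $\varphi$, then for every $X_0\ne0$ we have $M_*>0$ almost surely on $\{\tau^*=\infty\}$.
\end{theorem}

A delocalized regime at weak coupling has been observed numerically for a related linear lattice model \cite{JM}.

\begin{remark}
We do not exclude alternative (b). For $d\ge3$ we prove dispersion but not scattering. Purely conservative noise is excluded by (H1). All statements refer to the reference probability $\PP$, as in \cite{Z,HRZ,SZZ}, and not to the tilted law used in measurement theory.
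\end{remark}

Let us describe the proof. A nonnegative continuous local martingale has finite quadratic variation. Applied to the mass, this fact and (H1) give
\begin{equation}\label{key}
 \int_0^{\tau^*}\|m_{X(t)}\|_2^2\,dt<\infty\quad\text{a.s.}
\end{equation}
This is a unit-scale version of an $L^4_{t,x}$ bound. Unlike a Morawetz inequality, it does not depend on $V$, on $\lambda$ or on any regularity of $X$. The idea is borrowed from directed polymers, where the same quantity is the replica overlap \cite{CH,CSY}.

Estimate \eqref{key} does not see concentration at small scales, which is the difficulty in a critical problem. We deal with this in two steps.

First, the Strichartz inequality for orthonormal systems \cite{FLLS} shows that the stochastic convolution generated at late times is small in $L^p$, although it need not be small in $L^2$. The rest of the solution solves a damped equation with a small perturbation, and it decays. The use of the damped propagator $S$ follows \cite{FZ,FXZ}. The comparison with Dodson's solutions on short intervals follows \cite{Z,FX,OO}.

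Second, we show that the variance of the stochastic convolution at a point $(t,x)$ is controlled by the mass travelling along rays that end near $(t,x)$. On average this mass does arrive there, so it is counted by \eqref{key}. This upgrades \eqref{key} to a global $L^p$ bound when $p\ge4$, which is the origin of the restriction $d\le2$.

Section \ref{S3} contains linear estimates, and Section \ref{S4} a deterministic stability lemma. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}. Theorem \ref{T0} is proved in the Appendix. Assumptions (H0) and (H1) are in force from now on.

\section{Preliminaries}\label{S3}

\subsection{Local mass and Strichartz estimates}

Let $\chi$ be the indicator function of the unit ball and $w_0=\la x\ra^{-d-1}$. Since $w_0\le Cw_0*\chi$ and $w_0\le Cw_0*\chi*\chi$, we have for $r\ge1$
\begin{equation}\label{loc}
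 \|w_0*|u|^2\|_r\le C\|m_u\|_r,\qquad \int(w_0*|u|^2)|u|^2\le C\|m_u\|_2^2\le C\|u\|_2^4 .
\end{equation}
In particular $\mathcal Q_t(u)\le C\|m_u\|_2^2$.

Since $\Re P\ge\kappa$, we have $\|S(t,s)\|_{L^2\to L^2}\le e^{-\kappa(t-s)}$. Put $\nu=\frac1p-\frac d2(\frac12-\frac1p)$. Then $\nu\ge0$, with equality only in the mass-critical case.

\begin{lemma}\label{Lstr}
Let $v(t)=S(t,a)u+\int_a^tS(t,s)f(s)\,ds$. If $I=[a,b]$ and $|I|\le1$, then
\begin{equation}\label{str}
 \|v\|_{C(I;L^2)}+|I|^{-\nu}\|v\|_{L^p(I)}\le C\big(\|u\|_2+\|f\|_{L^{p'}(I)}\big).
\end{equation}
Moreover, extending $f$ by zero to $t<a$,
\begin{equation}\label{strglob}
 \|v\|_{L^p([a,\infty))}^p\le C\Big(\|u\|_2^p+\sum_n\|f\|_{L^{p'}(I_n)}^p\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write Duhamel's formula for the free group with source $f-Pv$. The usual Strichartz estimates \cite{KV}, Gronwall's lemma and H\"older's inequality in time give \eqref{str}. Together with the decay of $S$ in $L^2$, this yields
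\[
 \|v\|_{L^p(I_j\cap[a,\infty))}\le Ce^{-\kappa(j-a)}\|u\|_2+C\sum_{n\le j}e^{-\kappa(j-n)}\|f\|_{L^{p'}(I_n)} .
\]
Young's inequality for sequences gives \eqref{strglob}.
\end{proof}

\subsection{Stochastic convolutions}

We use the following theorem of Frank, Lewin, Lieb and Seiringer \cite[Theorem 1]{FLLS}. Let $1<q\le1+\frac2d$ and $\frac2{\tilde q}+\frac dq=d$. For a nonnegative trace class operator $\Gamma$, the density of $e^{it\Delta}\Gamma e^{-it\Delta}$ has norm at most $C\|\Gamma\|_{\mathfrak S^{2q/(q+1)}}$ in $L^{\tilde q}_tL^q_x$. Here $\mathfrak S^r$ is the Schatten class. Put $\theta=1-1/q$.

\begin{lemma}\label{Lsq}
For $s\ge0$ and $u\in L^2$,
\[
 \Big\|e^{\kappa(t-s)}\int|S(t,s)\phi_zu|^2dz\Big\|_{L^q([s,\infty))}\le C\|u\|_2^{2-2\theta}\|m_u\|_2^\theta .
\]
\end{lemma}

\begin{proof}
Let $r=2q/(q+1)$. For a square integrable family $(h_z)$ in $L^2$, put $\Gamma=\int|h_z\ra\la h_z|\,dz$. Since $\tilde q\ge q$, the quoted theorem gives
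\[
 \Big\|\int|e^{it\Delta}h_z|^2dz\Big\|_{L^q([0,1])}\le C\|\Gamma\|_{\mathfrak S^r}.
\]
The same bound holds for $S(t,a)$ on $[a,a+1]$. To see this, write
\[
 S(t,a)=e^{i(t-a)\Delta}-\int_a^te^{i(t-\sigma)\Delta}P(\sigma)S(\sigma,a)\,d\sigma ,
\]
and use Minkowski's inequality in $L^p_{t,x}L^2_z$ together with $\|B\Gamma B^*\|_{\mathfrak S^r}\le\|B\|^2\|\Gamma\|_{\mathfrak S^r}$.

Take $a=s+j$ and $h_z=S(a,s)\phi_zu$, and sum over $j\ge0$. The left side of the lemma is then at most $C\|\Gamma_u\|_{\mathfrak S^r}$, where $\Gamma_u=\int|\phi_zu\ra\la\phi_zu|\,dz$. The trace of $\Gamma_u$ is at most $C\|u\|_2^2$. Its kernel is bounded by $Cw_0(x-y)|u(x)||u(y)|$, so $\|\Gamma_u\|_{\mathfrak S^2}\le C\|m_u\|_2$ by \eqref{loc}. Since $\frac1r=1-\theta+\frac\theta2$, H\"older's inequality for the eigenvalues completes the proof.
\end{proof}

For a predictable process $G$, define
\begin{equation}\label{var}
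 \mathcal V_G(t,x)=\int_0^t\!\!\int|S(t,s)\phi_zG(s)|^2(x)\,dz\,ds .
\end{equation}
We regard $\I G$, as a function of $(t,x)$, as one stochastic integral with values in a weighted $L^p$ space. Burkholder's inequality in $L^p$ \cite{NVW} then gives, for $r\ge2$ and any deterministic weight $\omega(t)\ge0$,
\begin{equation}\label{BDG}
 \E\|\omega\,\I G\|_{L^p(\R_+)}^r\le C_r\,\E\|\omega^2\mathcal V_G\|_{L^q(\R_+)}^{r/2}.
\end{equation}

\begin{lemma}\label{Lconv}
Let $G$ vanish outside $[a,a+1]$, and let $r\ge2$. Then $\I G$ has continuous paths in $L^2$, and
\begin{align}
 \E\sup_t\|\I G(t)\|_2^r&\le C_r\,\E\Big(\int\|G\|_2^2\,ds\Big)^{r/2},\label{conv1}\\
 \E\big\|e^{\kappa(t-a)/2}\I G\big\|_{L^p([a,\infty))}^r&\le C_r\,\E\Big(\int\|G\|_2^{2-2\theta}\|m_G\|_2^\theta\,ds\Big)^{r/2}.\label{conv2}
\end{align}
\end{lemma}

\begin{proof}
With the unitary group in place of $S$, \eqref{conv1} is Burkholder's inequality in $L^2$. Duhamel's formula transfers it to $S$ on $[a,a+1]$, and the norm decreases afterwards. For \eqref{conv2}, use \eqref{BDG}, Minkowski's inequality in $s$, and Lemma \ref{Lsq}.
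\end{proof}

We also need It\^o's formula for the $L^2$ norm. Suppose that $Y\in C_tL^2\cap L^p_{t,x}$ satisfies
\[
 dY=(i\Delta Y+f)\,dt+\int h_z\cdot\beta(dt,dz),
\]
with $f\in L^{p'}_{t,x}+L^1_tL^2$ and $h\in L^2_{t,z}L^2$. Then
\begin{equation}\label{ito}
 d\|Y\|_2^2=\Big(2\Re\la f,Y\ra+\int\|h_z\|_2^2dz\Big)dt+2\int\Re\la h_z,Y\ra\cdot\beta(dt,dz).
\end{equation}
Indeed, after a smooth Fourier cutoff this is the usual formula in a Hilbert space. The cutoffs converge strongly to the identity in $L^2$, $L^p$ and $L^{p'}$.

\section{Stability}\label{S4}

Let $K_c=\|Q\|_2$ in the focusing mass-critical case, and $K_c=\infty$ in all other cases. For $\alpha=1+\frac4d$ we use two known results on the equation
\begin{equation}\label{nls}
 i\partial_tu+\Delta u+\lambda F(u)=0 .
\end{equation}
\begin{itemize}
\item (Dodson \cite{D1,D2,D3,D4}.) If $\|u(a)\|_2\le K<K_c$, then $u$ is global and $\|u\|_{L^p(\R)}\le B_0(K)<\infty$.
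\item (\cite[Theorem 3.7]{KV}.) Given $K$ and $L$, there is $\ve_*>0$ with the following property. Let $\tilde u$ solve \eqref{nls} on $I=[a,b]$ with an error of norm at most $\ve_*$ in $L^{p'}(I)+L^1(I;L^2)$. Suppose $\|\tilde u\|_{C(I;L^2)}\le K$ and $\|\tilde u\|_{L^p(I)}\le L$. Then the solution with $u(a)=\tilde u(a)$ exists on $I$, and $\|u-\tilde u\|_{L^p(I)}\le1$.
\end{itemize}

\begin{lemma}\label{Lstab}
Let $I=[a,b]$ with $|I|\le1$. Let $X=Y+Z$, where $Z\in L^p(I)$, $Y\in C(I;L^2)\cap L^p(I)$ and
\[
 \partial_tY=i\Delta Y-PY+i\lambda F(X).
\]

{\rm(i)} We have $\|Y(b)\|_2^2\le e^{-2\kappa|I|}\|Y(a)\|_2^2+2\|X\|_{L^p(I)}^\alpha\|Z\|_{L^p(I)}$.

{\rm(ii)} If $\|Y(a)\|_2+\|Z\|_{L^p(I)}$ is small enough, then $\|X\|_{L^p(I)}\le C(\|Y(a)\|_2+\|Z\|_{L^p(I)})$.

{\rm(iii)} For each $K<K_c$ there are $\ve(K)>0$ and $B(K)<\infty$ such that $\|Y(a)\|_2\le K$ and $\|Z\|_{L^p(I)}\le\ve(K)$ imply $\|X\|_{L^p(I)}\le B(K)$.
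\end{lemma}

\begin{proof}
Part (i) follows from \eqref{ito} without noise, because $\Re\la iF(X),Y\ra=-\Re\la iF(X),Z\ra$. On any subinterval $J=[a',b']$, estimate \eqref{str} gives
\begin{equation}\label{boot}
 \|X\|_{L^p(J)}\le\|Z\|_{L^p(J)}+C|J|^\nu\big(\|Y(a')\|_2+\|X\|_{L^p(J)}^\alpha\big).
\end{equation}
A continuity argument in $b'$ proves (ii).

For (iii), fix $K'\in(K,K_c)$. We claim that there are $\delta,\ve_1\in(0,1]$ and $B_1$, depending on $K'$, such that
\[
 |J|\le\delta,\quad\|Y(a')\|_2\le K',\quad\|Z\|_{L^p(J)}\le\ve_1\quad\Longrightarrow\quad\|X\|_{L^p(J)}\le B_1 .
\]
If $\nu>0$, this follows from \eqref{boot} by continuity.

If $\nu=0$, put $L=B_0(K')+2$ and suppose that $\|Y\|_{L^p([a',t])}\le L$ for some $t\in J$. By \eqref{str}, $\|Y\|_{C([a',t];L^2)}\le K''$ with $K''$ depending only on $K'$. The function $Y$ solves \eqref{nls} with error $\lambda(F(Y)-F(Y+Z))-iPY$. The norm of this error in $L^{p'}+L^1L^2$ is at most $C\ve_1(L+1)^{\alpha-1}+C\delta K''$. For small $\delta$ and $\ve_1$, the two quoted results give $\|Y\|_{L^p([a',t])}\le L-1$. The claim follows by continuity in $t$.

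Now cut $I$ into $n=\lceil1/\delta\rceil$ equal pieces. Choose $\ve(K)\le\ve_1$ so small that $K^2+2(nB_1)^\alpha\ve(K)\le K'^2$. By (i) and induction, the claim applies to each piece. Hence (iii) holds with $B(K)=nB_1$.
\end{proof}

\section{Global well-posedness and dispersion}\label{S5}

In integrals over time we set $X=0$ after $\tau^*$. For $K>M_0$, let
\[
 \rho_K=\inf\{t<\tau^*:M_t\ge K\}\wedge\tau^* .
\]

\begin{lemma}\label{Lmass}
The process $M$ is a local martingale on $[0,\tau^*)$, and
\begin{equation}\label{QV}
 \PP\Big(\sup_{t<\tau^*}M_t>K\Big)\le\frac{M_0}K,\qquad \E\int_0^{\rho_K}\|m_{X(t)}\|_2^2\,dt\le CKM_0 .
\end{equation}
Almost surely $M_*$ exists and \eqref{key} holds.
\end{lemma}

\begin{proof}
In \eqref{ito}, the damping cancels the It\^o correction, and $V$ and $F$ contribute nothing. Hence
\[
 dM_t=2\int\Big(\int\Re\phi(t,x,z)|X|^2dx\Big)\cdot\beta(dt,dz),\qquad d\la M\ra_t=4\mathcal Q_t(X(t))\,dt .
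\]
The first bound is the maximal inequality. If $\sigma\le\rho_K$ is a bounded stopping time with $\sigma<\tau^*$, then $\E\la M\ra_\sigma\le\E M_\sigma^2\le KM_0$. Monotone convergence and (H1) give the second bound. Letting $K\to\infty$, we find that $\la M\ra_{\tau^*}<\infty$ almost surely. This gives \eqref{key} and the convergence of $M$.
\end{proof}

\begin{lemma}\label{Lzeta}
Let $\zeta_n=\|e^{\kappa(t-n)/2}\I(\one_{I_n}X)\|_{L^p([n,\infty))}$. Almost surely, all $\zeta_n$ are finite and $\zeta_n\to0$.
\end{lemma}

\begin{proof}
Define $\zeta_{n,K}$ in the same way, with $\one_{[0,\rho_K)}X$ in place of $X$. Apply \eqref{conv2} with $r=4/\theta$, then H\"older's inequality on $I_n$, and then \eqref{QV}. We obtain
\[
 \sum_n\E\,\zeta_{n,K}^{4/\theta}\le C_K\,\E\int_0^{\rho_K}\|m_{X(t)}\|_2^2\,dt<\infty .
\]
On $\{\sup M<K\}$ we have $\zeta_n=\zeta_{n,K}$ almost surely. These events exhaust a set of full probability.
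\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Covering a unit ball by balls of radius $\frac12$ shows that $\sup_xm_u(x)\le C\|m_u\|_2$. So \eqref{nosol} follows from Lemma \ref{Lmass}.

\smallskip\noindent{\it Step 1: global existence when $K_c=\infty$.}
Let $Z=\I X$. Since $\sup M<\infty$, Lemma \ref{Lconv} and localization show that $Z\in C([0,T];L^2)\cap L^p([0,T])$ almost surely, for every $T$. Fix such an outcome and suppose that $\tau^*<\infty$. Then $Y=X-Z$ is bounded in $L^2$ on $[0,\tau^*)$, say by $K$.

Choose $a<\tau^*$ with $\tau^*-a\le1$ and $\|Z\|_{L^p([a,\tau^*])}\le\ve(K)$. Lemma \ref{Lstab}(iii) gives $\|X\|_{L^p([a,b])}\le B(K)$ for all $b<\tau^*$. This contradicts Theorem \ref{T0}.

\smallskip\noindent{\it Step 2: dispersion.}
Now allow any $K_c$. Fix an outcome with $\tau^*=\infty$, $M_t\to M_*$ and $\zeta_n\to0$. For an integer $n$, put
\[
 Z^n=\I(\one_{[n,\infty)}X),\qquad Y^n=X-Z^n .
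\]
Then $Y^n(n)=X(n)$, and Lemma \ref{Lstab} applies on each $I_j$ with $j\ge n$. Moreover,
\[
 \|Z^n\|_{L^p(I_j)}\le z_{n,j}:=\sum_{i=n}^je^{-\kappa(j-i)/2}\zeta_i .
\]
We have $\sup_jz_{n,j}\to0$ as $n\to\infty$, and $z_{n,j}\to0$ as $j\to\infty$. With $a_j=\|X\|_{L^p(I_j)}$ and $y_j=\|Y^n(j)\|_2^2$, Lemma \ref{Lstab}(i) reads
\begin{equation}\label{rec}
 y_{j+1}\le e^{-2\kappa}y_j+2a_j^\alpha z_{n,j},\qquad y_n=M_n .
\end{equation}

Let $L\ge0$ be the least integer with $e^{-2\kappa L}M_*<K_c^2$. Suppose that
\begin{equation}\label{bdd}
 \liminf_{n\to\infty}\|X\|_{L^p([n,n+L])}<\infty .
\end{equation}
Choose $K<K_c$ with $e^{-2\kappa L}M_*<K^2$. By \eqref{rec} and \eqref{bdd}, there are arbitrarily large $n$ for which $y_{n+L}\le K^2$. Fix one so large that, for all $j\ge n$,
\[
 z_{n,j}\le\ve(K),\qquad 2B(K)^\alpha z_{n,j}\le(1-e^{-2\kappa})K^2 .
\]
By Lemma \ref{Lstab}(iii), \eqref{rec} and induction, $y_j\le K^2$ and $a_j\le B(K)$ for all $j\ge n+L$. Then \eqref{rec} gives $y_j\to0$, and Lemma \ref{Lstab}(ii) gives $a_j\to0$. So the solution disperses.

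If $M_*<K_c^2$, then $L=0$ and \eqref{bdd} holds trivially. Together with Step 1, this proves (i). In the focusing critical case, a global solution that does not disperse must therefore have $M_*\ge K_c^2$ and violate \eqref{bdd}. This is alternative (b).
\end{proof}

\section{Scattering}\label{S6}

In this section $d\le2$ and $4\le p\le2+\frac4d$. In particular $q\ge2$.

\subsection{The mass carried by rays}

Fix $0\le s<t$ and $x\in\R^d$, and denote the space variable by $y$. Put
\[
 \ell=t-s,\qquad R=\ell(1+\ell),\qquad w_R(y)=\la y/R\ra^{-4}.
\]
For $s\le r\le t$, define
\[
 \Lambda_r=e^{-i(t-r)\Delta}\Big\la\frac{y-x}R\Big\ra^{-2}e^{i(t-r)\Delta}.
\]
These operators commute with $\partial_r-i\Delta$, and
\begin{equation}\label{ray}
 \|\Lambda_ru\|_2^2=\big(w_R*|e^{i(t-r)\Delta}u|^2\big)(x).
\end{equation}
Thus \eqref{ray} measures the mass which the free flow would bring within distance $R$ of $x$ at time $t$.

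\begin{lemma}\label{Lcomm}
The operators $\Lambda_r$ are contractions on every Lebesgue space. For smooth $\psi$ with bounded derivatives,
\[
 \|[\Lambda_r,\psi]u\|_2\le\frac C{1+\ell}\big\|(|\nabla\psi|+|\Delta\psi|)\Lambda_ru\big\|_2 .
\]
\end{lemma}

\begin{proof}
For $r=t$ this is clear. For $r<t$, let $b(y)=e^{i|y-x|^2/4(t-r)}$. Then
\[
 e^{-i(t-r)\Delta}(y-x)e^{i(t-r)\Delta}=y-x-2i(t-r)\nabla=\bar b\,\big(-2i(t-r)\nabla\big)\,b .
\]
Hence $\Lambda_r=\bar b\,G\,b$, where
\[
 G=(1-\ve^2\Delta)^{-1},\qquad\ve=\frac{2(t-r)}R\le\frac2{1+\ell}.
\]
The operator $G$ is convolution with a probability density, which proves the first assertion. Since $b$ commutes with $\psi$, it suffices to prove the second for $G$. With $v=Gu$ we have
\[
 [G,\psi]u=\ve^2G\big(2\nabla\cdot(v\nabla\psi)-v\Delta\psi\big).
\]
Both $G$ and $2\ve G\nabla$ are contractions on $L^2$, and the estimate follows.
\end{proof}

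The next lemma bounds the integrand of \eqref{var} at the single point $(t,x)$.

\begin{lemma}\label{Lpoint}
For $u\in L^2$,
\[
 \int|S(t,s)\phi_zu|^2(x)\,dz\le C\ell^{-d}e^{-\kappa\ell}\|\Lambda_su\|_2^2 .
\]
\end{lemma}

\begin{proof}
By density we may take $u$ to be a Schwartz function. Suppose first that $\partial_rv=i\Delta v-Pv+f$ on $[s,t]$. Lemma \ref{Lcomm} gives
\[
 \frac d{dr}\|\Lambda_rv\|_2\le\Big(-\kappa+\frac C{1+\ell}\Big)\|\Lambda_rv\|_2+\|\Lambda_rf\|_2 .
\]
Since $r-s\le\ell$, it follows that
\begin{equation}\label{wprop}
 e^{\kappa(r-s)}\|\Lambda_rv(r)\|_2\le C\|\Lambda_sv(s)\|_2+C\int_s^re^{\kappa(\sigma-s)}\|\Lambda_\sigma f(\sigma)\|_2\,d\sigma .
\end{equation}

Now fix $z$ and let $v(r)=S(r,s)\phi_zu$. We use the Galilean operator $J=y-z+2i(r-s)\nabla$. It commutes with $\partial_r-i\Delta$, and $[J,\psi]=2i(r-s)\nabla\psi$. Hence $v_\gamma=J^\gamma v$ solves the equation above with
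\[
 v_\gamma(s)=(y-z)^\gamma\phi_zu,\qquad
 f=-\sum_{0\ne\gamma'\le\gamma}\binom\gamma{\gamma'}\big(2i(r-s)\big)^{|\gamma'|}(\partial^{\gamma'}P)\,v_{\gamma-\gamma'} .
\]
By Lemma \ref{Lcomm}, $\|\Lambda_r(\partial^{\gamma'}P)h\|_2\le C\|\Lambda_rh\|_2$. So \eqref{wprop} and induction on $|\gamma|$ yield
\begin{equation}\label{Jest}
 \sum_{|\gamma|\le2}\|\Lambda_tv_\gamma(t)\|_2\le C(1+\ell)^4e^{-\kappa\ell}\sum_{|\gamma|\le2}\|\Lambda_s(y-z)^\gamma\phi_zu\|_2 .
\end{equation}

At time $t$ we have $J=b_z(2i\ell\nabla)\bar b_z$, with $b_z=e^{i|y-z|^2/4\ell}$. Apply Sobolev's inequality to $\bar b_zv(t)$ on the ball of radius $\ell$ centered at $x$. On that ball $\Lambda_t$ is multiplication by a function that is at least $\frac12$, because $R\ge\ell$. Therefore
\[
 |v(t,x)|^2\le C\ell^{-d}\sum_{|\gamma|\le2}\|\Lambda_tv_\gamma(t)\|_2^2 .
\]
Finally, by (H0), the functions $\psi_z=(y-z)^\gamma\phi_z$ and their derivatives are square integrable in $z$, uniformly in $y$. Lemma \ref{Lcomm} then gives $\int\|\Lambda_s\psi_zu\|_2^2\,dz\le C\|\Lambda_su\|_2^2$. Squaring \eqref{Jest} and integrating in $z$ proves the lemma.
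\end{proof}

For the stochastic equation there is an inequality in the opposite direction: on average, the mass \eqref{ray} is not lost.

\begin{lemma}\label{Larrive}
Let $\rho$ be a bounded stopping time. Let $Y$ solve the equation in \eqref{eq} on $[T,\rho]$, with $T\le s$. Suppose that its norms in $C([T,\rho];L^2)$ and $L^p([T,\rho])$ are bounded by a deterministic constant. Then, on $\{s<\rho\}$,
\[
 \|\Lambda_sY(s)\|_2^2\le C\,\E\Big[\|\Lambda_{t\wedge\rho}Y(t\wedge\rho)\|_2^2+|\lambda|\int_s^{t\wedge\rho}\big|\la F(Y),\Lambda_r^2Y\ra\big|\,dr\ \Big|\ \F_s\Big].
\]
\end{lemma}

\begin{proof}
Apply \eqref{ito} to $\tilde Y=\Lambda_rY(r)$. The drift of $\|\tilde Y\|_2^2$ is
\[
 -2\Re\la\Lambda_rPY,\tilde Y\ra+\int\|\Lambda_r\phi_zY\|_2^2\,dz+2\Re\la i\lambda F(Y),\Lambda_r^2Y\ra .
\]
Commute $\Lambda_r$ with $P$ and with $\phi_z$. The main terms cancel, since $2\Re P=\int|\phi_z|^2dz$. By Lemma \ref{Lcomm} and (H0), the errors are at most $C_1(1+\ell)^{-1}\|\tilde Y\|_2^2$. Hence
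\[
 e^{C_1(r-s)/(1+\ell)}\|\tilde Y(r)\|_2^2+2e^{C_1}|\lambda|\int_s^r|\la F(Y),\Lambda_\sigma^2Y\ra|\,d\sigma ,
\]
stopped at $\rho$, is a submartingale on $[s,t]$. The exponential factor is at most $e^{C_1}$.
\end{proof}

\subsection{The global estimate}

\begin{proposition}\label{Pglob}
Let $T\ge0$, and let $\rho\ge T$ be a bounded stopping time. Let $Y$ solve the equation in \eqref{eq} on $[T,\rho]$. Suppose that $\|Y(t)\|_2^2\le K$ on this interval, and that $\|Y\|_{L^p([T,\rho])}$ is bounded by a deterministic constant. Put $a_n=\|Y\|_{L^p(I_n\cap[T,\rho])}$. Then
\begin{equation}\label{glob}
 \E\sum_na_n^p\le CK^{q-1}\,\E\|Y(T)\|_2^2+C|\lambda|\,\E\sum_n\big(a_n^{p\alpha}+a_n^{pq}\big),
\end{equation}
with $C$ independent of $K$, $T$ and $\rho$.
\end{proposition}

\begin{proof}
Write
\[
 \mathcal A=\E\sum_na_n^p<\infty,\qquad
 \mathcal B=K^{q-1}\E\|Y(T)\|_2^2+|\lambda|\,\E\sum_n(a_n^{p\alpha}+a_n^{pq}).
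\]
Let $\|\cdot\|_*$ be the norm of $L^q(\Omega\times\R_+\times\R^d)$, and let $\mathcal V$ be \eqref{var} for $G=\one_{[T,\rho)}Y$. By Duhamel's formula, \eqref{strglob} and \eqref{BDG},
\begin{equation}\label{g1}
 \mathcal A\le C\mathcal B+C\|\mathcal V\|_*^q .
\end{equation}
The mass of $Y$ is a bounded martingale on $[T,\rho]$, and $\|m_Y\|_\infty\le K$. Since $q\ge2$, the proof of Lemma \ref{Lmass} gives
\begin{equation}\label{g2}
 \E\|Y(\rho)\|_2^{2q}\le\mathcal B,\qquad
 \E\int_T^\rho\|m_Y\|_q^q\,dt\le K^{q-2}\,\E\int_T^\rho\|m_Y\|_2^2\,dt\le C\mathcal B .
\end{equation}

In \eqref{var} put $s=t-\ell$ and apply Lemmas \ref{Lpoint} and \ref{Larrive}. Conditional expectation is a contraction on $L^q(\Omega)$. So Minkowski's inequality in $\ell$ gives
\begin{equation}\label{g3}
 \|\mathcal V\|_*\le C\int_0^\infty\ell^{-d}e^{-\kappa\ell}\big(\|H_1\|_*+\|H_2\|_*+\|H_3\|_*\big)\,d\ell ,
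\end{equation}
where, for fixed $\ell$ and $R=\ell(1+\ell)$,
\begin{align*}
 H_1(t,x)&=\one_{T\le t\le\rho}\;\big(w_R*|Y(t)|^2\big)(x),\\
 H_2(t,x)&=\one_{\rho<t<\rho+\ell}\;\big(w_R*|e^{i(t-\rho)\Delta}Y(\rho)|^2\big)(x),\\
 H_3(t,x)&=|\lambda|\int_{t-\ell}^t\one_{T\le r\le\rho}\,\big|\la F(Y(r)),\Lambda_r^2Y(r)\ra\big|\,dr .
\end{align*}

We bound $H_1$ in two ways. Young's inequality gives the first bound below. The second follows from $w_R\le(1+R)^4w_0$, \eqref{loc} and \eqref{g2}:
\begin{equation}\label{g4}
 \|H_1\|_*\le CR^d\mathcal A^{1/q},\qquad\|H_1\|_*\le C(1+R)^4\mathcal B^{1/q}.
\end{equation}
Since $\|w_R\|_q=CR^{d/q}$, Young's inequality and \eqref{g2} also give
\begin{equation}\label{g5}
 \|H_2\|_*\le CR^{d/q}\ell^{1/q}\mathcal B^{1/q}.
\end{equation}

For $H_3$, Fourier inversion gives
\[
 \Lambda_r^2=(2\pi)^{-d}\int\widehat{w_R}(k)\,e^{-ik\cdot x}\;e^{-i(t-r)\Delta}e^{ik\cdot y}e^{i(t-r)\Delta}\,dk .
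\]
The operator $e^{-i(t-r)\Delta}e^{ik\cdot y}e^{i(t-r)\Delta}$ is a translation followed by multiplication by a unimodular function. It is therefore an isometry of $L^p$. Hence $x\mapsto\la F(Y),\Lambda_r^2Y\ra$ is the Fourier transform of a function bounded by $C|\widehat{w_R}(k)|\,\|Y(r)\|_p^p$. By the Hausdorff--Young inequality, its $L^q$ norm is at most
\[
 C\|\widehat{w_R}\|_{q'}\|Y(r)\|_p^p=CR^{d/q}\|Y(r)\|_p^p .
\]
Let $h_n(r)=\one_{I_n\cap[T,\rho]}(r)\|Y(r)\|_p^p$, so that $\int h_n=a_n^p$. An interval of length $\ell$ meets at most $\ell+2$ of the $I_n$, up to endpoints. Thus
\[
 \int\Big(\sum_n\int_{t-\ell}^th_n\Big)^qdt
 \le(\ell+2)^{q-1}\sum_na_n^{p(q-1)}\int\!\!\int_{t-\ell}^th_n\,dr\,dt
 =(\ell+2)^{q-1}\ell\sum_na_n^{pq}.
\]
We conclude that
\begin{equation}\label{g6}
 \|H_3\|_*\le CR^{d/q}\ell^{1/q}(\ell+2)\,\mathcal B^{1/q}.
\end{equation}

Insert these bounds in \eqref{g3}. In \eqref{g4} use the first bound for $\ell\le\delta$ and the second for $\ell>\delta$, where $\delta\le1$. The terms \eqref{g5} and \eqref{g6} contribute $\ell^{-d+(d+1)/q}$ near $\ell=0$. This is integrable both for $d=1$ and for $d=q=2$. All terms are integrable at infinity. Therefore
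\[
 \|\mathcal V\|_*\le C\delta\,\mathcal A^{1/q}+C_\delta\,\mathcal B^{1/q}.
\]
For small $\delta$, \eqref{g1} becomes $\mathcal A\le\frac12\mathcal A+C\mathcal B$. This proves \eqref{glob}.
\end{proof}

Fix $\eta>0$ so that $C(\eta^{p(\alpha-1)}+\eta^{p(q-1)})\le\frac12$, with $C$ from \eqref{glob}. If $\lambda=0$, or if $a_n\le\eta$ for all $n$, then Proposition \ref{Pglob} gives
\begin{equation}\label{closed}
 \E\|Y\|_{L^p([T,\rho])}^p\le CK^{q-1}\,\E\|Y(T)\|_2^2 .
\end{equation}
By monotone convergence, $\rho$ need not be bounded here.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $Y=U(\cdot,T)(u\one_{\|u\|_2<A})$. Stop $Y$ at the first time when either $\|Y(t)\|_2$ or $\|Y\|_{L^p([T,t])}$ reaches $A$. The first norm reaches $A$ with probability at most $A^{-2}\E\|u\|_2^2$, by the maximal inequality. By \eqref{closed} with $K=A^2$, the second norm reaches $A$ first with probability at most
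\[
 CA^{-p}A^{2q-2}\,\E\|u\|_2^2=CA^{-2}\,\E\|u\|_2^2 .
\]
Adding $\PP(\|u\|_2\ge A)$ gives \eqref{linStr}.

The same argument applies to the nonlinear equation if $A\le\eta$. With Theorem \ref{T0}, it gives
\begin{equation}\label{small}
 \PP\big(\tau^*<\infty\ \text{ or }\ \|X\|_{L^p([0,\tau^*))}>A\big)\le CA^{-2}\|X_0\|_2^2,\qquad0<A\le\eta .
\end{equation}

(ii) For integers $T$ and $K>M_0$, define on $\{T<\rho_K\}$
\[
 \sigma_T=\inf\{t\ge T:\|X\|_{L^p([\lfloor t\rfloor,t])}>\eta\}.
\]
By Theorem \ref{T0}, $\sigma_T<\tau^*$ whenever $\tau^*$ is finite. Apply \eqref{closed} to $\one_{T<\rho_K}X$, stopped at $\sigma_T\wedge\rho_K$. It follows that $X\in L^p([T,\sigma_T\wedge\rho_K))$ almost surely on $\{T<\rho_K\}$. Almost every outcome in $\mathcal D$ satisfies $\sigma_T=\rho_K=\infty$ for some $T$ and $K$. Hence $X\in L^p(\R_+)$ almost surely on $\mathcal D$.

Now let $T\ge0$, work on $\{T<\tau^*\}$, and put $Y^T=U(\cdot,T)X(T)$. Apply \eqref{ito} to $X-Y^T$. The damping again cancels the It\^o correction, and $\Re\la iF(X),X\ra=0$. We obtain
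\[
 \|X(t)-Y^T(t)\|_2^2\le A^T_t+N_t,\qquad A^T_t=2\|X\|_{L^p([T,t])}^\alpha\|Y^T\|_{L^p([T,t])},
\]
where $N$ is a local martingale on $[T,\tau^*)$ with $N_T=0$. Until $A^T$ reaches a level $b>0$, the local martingale $b+N$ is nonnegative and dominates $\|X-Y^T\|_2^2$. The maximal inequality gives
\begin{equation}\label{leng}
 \PP\Big(\sup_{T\le t<\tau^*}\|X(t)-Y^T(t)\|_2>\ve,\ A^T_{\tau^*}<b\Big)\le b\,\ve^{-2}.
\end{equation}

Since $\E(\one_{T<\tau^*}M_T)\le M_0$, estimate \eqref{linStr} shows that $\|Y^T\|_{L^p([T,\infty))}$ is bounded in probability, uniformly in $T$. On $\mathcal D$ we have $\|X\|_{L^p([T,\infty))}\to0$ almost surely. Hence $\one_{\mathcal D}A^T_\infty\to0$ in probability. Letting $T\to\infty$ and then $b\to0$ in \eqref{leng} proves \eqref{scat}.
\end{proof}

\section{Survival of mass}\label{S7}

We work in the setting of Theorem \ref{T3}, with $0<g\le1$. In the next lemma, $C$ and $c$ do not depend on $g$.

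\begin{lemma}\label{Lfour}
If $g$ is small enough, then $\sup_t\E\|U(t,0)u\|_2^4\le C_g\|u\|_2^4$.
\end{lemma}

\begin{proof}
Let $Y=U(\cdot,0)u$ and $m=m_Y$. Fix $k\in\R^d$ and put $B_\ell=e^{-i\ell\Delta}e^{-ik\cdot x}e^{i\ell\Delta}$, that is,
\[
 B_\ell v(x)=e^{-ik\cdot(x-\ell k)}v(x-2\ell k).
\]
Define
\[
 \Phi(\ell)=g^2\int_0^\ell\!\!\int\big(|\varphi(y)|^2-\varphi(y-2\sigma k)\cdot\overline{\varphi(y)}\big)\,dy\,d\sigma .
\]
By It\^o's formula, $s\mapsto e^{-\Phi(t-s)}\la B_{t-s}Y(s),Y(s)\ra$ has no drift. Hence
\[
 \int e^{-ik\cdot x}|Y(t)|^2dx=e^{-\Phi(t)}\la B_tu,u\ra+\int_0^t\!\!\int e^{-\Phi(t-s)}\,\Theta(s,z)\cdot\beta(ds,dz),
\]
where $\Theta=\la B_{t-s}\phi_zY,Y\ra+\la B_{t-s}Y,\phi_zY\ra$. The support condition on $\varphi$ gives
\[
 \int|\Theta|^2dz\le Cg^2\int m(s,z)\,m(s,z+2(t-s)k)\,dz .
\]
Also $\|\varphi(\cdot-h)-\varphi\|_2^2\ge c\min(1,|h|^2)$, so $2\Re\Phi(\ell)\ge cg^2\min(\ell,\ell^3|k|^2)$.

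Fix $T<\infty$ and set
\begin{gather*}
 \Pi(k)=\E\int_0^T|\widehat m(t,k)|^2dt,\qquad\mathcal J=\int\Pi(k)\,dk,\\
 \mathcal G(h)=\E\int_0^T\!\!\int m(t,z)m(t,z+h)\,dz\,dt=(2\pi)^{-d}\int\Pi(\xi)e^{i\xi\cdot h}d\xi .
\end{gather*}
The quantity $\mathcal J$ is finite by Gronwall's lemma, and $0\le\mathcal G\le\mathcal J$. Since $m=\chi*|Y|^2$, It\^o's isometry yields
\begin{equation}\label{Pi}
 \Pi(k)\le|\widehat\chi(k)|^2\int_0^\infty\big(e^{-cg^2\ell}+e^{-cg^2\ell^3|k|^2}\big)\big(\|u\|_2^4+Cg^2\mathcal G(2\ell k)\big)\,d\ell .
\end{equation}
The two exponentials have integrals $Cg^{-2}$ and $C(g|k|)^{-2/3}$. Integrating \eqref{Pi} over $|k|\le g$ therefore gives
\begin{equation}\label{low}
 \int_{|k|\le g}\Pi\le C_g\|u\|_2^4+Cg\mathcal J .
\end{equation}

Next integrate \eqref{Pi} over all $k$. The terms with $\|u\|_2^4$ contribute $C_g\|u\|_2^4$. The remaining term with the second exponential contributes at most $Cg^{4/3}\mathcal J$. For the term with the first exponential, note that
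\[
 \int|\widehat\chi(k)|^2\mathcal G(2\ell k)\,dk=\int\Pi(\xi)\,(\chi*\chi)(2\ell\xi)\,d\xi\le C\int_{|\xi|\le1/\ell}\Pi .
\]
This term therefore contributes at most
\[
 C\int\Pi(\xi)\min(1,g^2/|\xi|)\,d\xi\le C\int_{|\xi|\le g}\Pi+Cg\mathcal J .
\]
With \eqref{low} we get $\mathcal J\le C_g\|u\|_2^4+Cg\mathcal J$. For small $g$ this bounds $\mathcal J$ uniformly in $T$. Finally,
\[
 \E\|Y(T)\|_2^4=\|u\|_2^4+4\,\E\int_0^T\mathcal Q_t(Y)\,dt\le\|u\|_2^4+C\mathcal J .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $g$ as in Lemma \ref{Lfour}. Suppose first that $\|X_0\|_2=\ve>0$ is small, and let $Y=U(\cdot,0)X_0$. The martingale $\|Y\|_2^2$ is bounded in $L^2(\Omega)$. By the Paley--Zygmund inequality, its limit is at least $\ve^2/2$ with probability at least $4c_1$, where $c_1>0$ is independent of $X_0$.

Choose $L$ large, and let $L\ve\le\eta$. By \eqref{linStr} and \eqref{small}, outside an event of probability $c_1$ we have $\tau^*=\infty$, and both $X$ and $Y$ have $L^p(\R_+)$ norm at most $L\ve$. Apply \eqref{leng} with $T=0$ and $b=3(L\ve)^p$. Outside a further event of probability $12L^p\ve^{p-2}$, we have $\sup_t\|X-Y\|_2\le\ve/2$. Hence there is $\ve_0>0$ such that
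\begin{equation}\label{surv}
 \PP(\tau^*=\infty,\ M_*>0)\ge c_1\qquad\text{whenever }0<\|X_0\|_2\le\ve_0 .
\end{equation}

Now let $X_0\ne0$ be arbitrary, and let $E=\{\tau^*=\infty,\ M_*=0\}$. Since $d\la M\ra\le CM^2dt$, the mass is a multiple of a stochastic exponential and does not vanish in finite time. On $E$ we therefore have $0<M_n\le\ve_0^2$ for all large $n$. By the Markov property and \eqref{surv}, $\PP(E\mid\F_n)\le1-c_1$ for these $n$. L\'evy's zero--one law says that $\PP(E\mid\F_n)\to1$ almost surely on $E$. Hence $\PP(E)=0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{T0}]
We use the truncation method of \cite{BD,H}. Let $\vartheta:\R_+\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\eta_0>0$ and a stopping time $\sigma$, put
\[
 F_\sigma(Y)(t)=\one_{t\ge\sigma}\,\vartheta_Y(t)\,F(Y(t)),\qquad\vartheta_Y(t)=\vartheta\big(\eta_0^{-1}\|Y\|_{L^p([\sigma,t])}\big).
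\]
On any interval $[0,t]$,
\[
 \|F_\sigma(Y)\|_{L^{p'}}\le(2\eta_0)^\alpha,\qquad
 \|F_\sigma(Y)-F_\sigma(Y')\|_{L^{p'}}\le C\eta_0^{\alpha-1}\|Y-Y'\|_{L^p}.
\]
For the second bound, we may assume that the norm of $Y$ reaches $2\eta_0$ no later than that of $Y'$. Write the difference as $\vartheta_Y(F(Y)-F(Y'))+(\vartheta_Y-\vartheta_{Y'})F(Y')$ and use H\"older's inequality.

Let $f$ be predictable, with $L^{p'}$ norm bounded by a deterministic constant. Consider the equation with $f+F_\sigma(Y)$ in place of $F(Y)$. By Lemmas \ref{Lstr} and \ref{Lconv}, its Duhamel map has Lipschitz constant $C(\eta_0^{\alpha-1}+\delta^{1/2})$ on adapted processes in
\[
 L^2\big(\Omega;\,C([a,a+\delta];L^2)\cap L^p([a,a+\delta])\big).
\]
Fix $\eta_0$ and $\delta$ so that this constant is at most $\frac12$. Solving on consecutive intervals of length $\delta$ gives a unique global solution of the truncated equation.

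Set $\sigma_0=0$ and $X^0=0$. Given $\sigma_{j-1}$ and $X^{j-1}$, let $X^j$ solve the truncated equation with initial value $X_0$, with $\sigma=\sigma_{j-1}$ and with $f=\one_{[0,\sigma_{j-1})}F(X^{j-1})$. Put
\[
 \sigma_j=\inf\{t\ge\sigma_{j-1}:\|X^j\|_{L^p([\sigma_{j-1},t])}\ge\eta_0\}.
\]
Then $X^j=X^{j-1}$ before $\sigma_{j-1}$, and $X^j$ solves \eqref{eq} up to $\sigma_j$. This defines a solution on $[0,\tau^*)$, where $\tau^*=\lim_j\sigma_j$. If $\tau^*<\infty$, each interval $[\sigma_{j-1},\sigma_j]$ carries $L^p$ norm $\eta_0$. Hence $\|X\|_{L^p([0,\tau^*))}=\infty$, and the solution is maximal. Any other solution satisfies the same truncated equations up to the corresponding stopping times. The same contraction estimate, applied to the stopped processes, gives uniqueness.
\end{proof}

\end{document}
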